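# Generic hyperplanes and minimality of 2-arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Adiprasito's theorem that every complement complex of an affine or spherical 2-arrangement carries a perfect discrete Morse function. The proof rests on one observation: the poset of strata that miss a generic hyperplane splits into posets of the same kind in lower dimensions, and this splitting follows Weisner's recursion for the Möbius function. The argument also gives the Lefschetz theorem for 2-arrangements, and it applies unchanged to every subspace arrangement whose intersection poset is locally a geometric lattice.

## 1 Introduction

A finite family $\mathcal A$ of codimension-$c$ affine subspaces of $\mathbb R^d$, or great subspheres of $S^d$, is a *$c$-arrangement* if $c$ divides the codimension of each nonempty intersection of its members. Complex hyperplane arrangements are the basic examples for $c=2$. We write $M(\mathcal A)$ for the complement of the union of the members.

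A space is *minimal* if it has the homotopy type of a CW complex whose number of $i$-cells is the rational Betti number $\beta_i$, for every $i$. Dimca–Papadima [DP] and Randell [R] proved that complements of complex hyperplane arrangements are minimal. For complexified real arrangements, Yoshinaga [Y] described the cells in terms of chambers. Salvetti–Settepanella [SS], Delucchi [D] and Lofano–Paolini [LP] constructed discrete Morse functions on the Salvetti complex that are *perfect*, meaning that they have $\beta_i$ critical $i$-cells.

For general 2-arrangements, the role of the Salvetti complex is played by the *complement complexes*, which go back to Björner and Ziegler [BZ]. Adiprasito [A] proved the following three results.

**Main Theorem 1.** *If $\mathcal A$ is a 2-arrangement in $\mathbb R^d$ or $S^d$, then each of its complement complexes has a perfect discrete Morse function.*

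**Corollary 2.** *For every such $\mathcal A$, the space $M(\mathcal A)$ is minimal.*

**Main Theorem 3.** *If $\mathcal A$ is a 2-arrangement in $\mathbb R^d$ and $H$ is a hyperplane in general position, then up to homotopy $M(\mathcal A)$ arises from $M(\mathcal A)\cap H$ by attaching finitely many cells of dimension $\lceil d/2\rceil$.*

To our knowledge, his is the only previous proof in this generality. It collapses a stratified hemisphere while controlling the effect on the subcomplex covered by the arrangement ("out-$j$ collapses"). This takes a simultaneous induction on two statements and two dimensions, with cases according to parity. An Alexander duality for Morse matchings then transfers the result to the complement, and the sphere needs a further step.

We give a proof without this apparatus. Only strata of the complement are matched, and the main step (Theorem 3.1) is a single statement proved by induction on the dimension. The ingredients are the following.

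- **Sorting by vertices.** The strata missing a generic hyperplane are grouped by their vertex nearest to it. For chambers this is a classical device, cf. Greene–Zaslavsky [GZ]; a Euclidean version is used in [LP].
- **Central symmetry.** The cones on *one* side of a hyperplane through a vertex correspond, in affine charts, to the strata on *either* side of a hyperplane. This is why one statement suffices for the induction.
- **Rank in place of codimension.** We use only that lower intervals of the intersection poset are geometric lattices, a condition studied by Feichtner–Yuzvinsky [FY] in connection with formality. This removes the parity cases and makes the spherical theorem an instance of the affine one.
- **An exact count.** Weisner's theorem counts the critical cells. As in [A], the Goresky–MacPherson formula [GM] supplies the information on Betti numbers.

Three ideas are taken from [A, §§3–5]: treating the vertices in the order given by a linear function, descending along a chain of subspaces to one member of the arrangement, and lifting a matching from a hyperplane section. Theorem 1 and Corollary 2 do not depend on Section 4.

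## 2 Preliminaries

Let $E$ be a real affine space of finite dimension. An *arrangement* $\mathcal A$ in $E$ is a finite set of nonempty proper affine subspaces. Its *flats* are the nonempty intersections of members, including $E$ itself. Ordered by reverse inclusion, they form the poset $L(\mathcal A)$.

**Definition 2.1.** An affine function $\ell$ is *generic* for a finite family of affine subspaces if it is nonconstant on those of positive dimension and nonzero on those of dimension zero. A hyperplane is in *general position* with respect to $\mathcal A$ if it is the zero set of a function generic for the flats.

### 2.1 Discrete Morse theory

Let $Q$ be a finite poset with a strictly increasing function $\dim\colon Q\to\mathbb Z$. A *Morse matching* on $Q$ is a set of disjoint pairs $\sigma<\tau$, each with $\dim\tau=\dim\sigma+1$, that contains no cycle
$$\sigma_1<\tau_1>\sigma_2<\tau_2>\dots>\sigma_k<\tau_k>\sigma_1$$
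of $k\ge2$ distinct pairs. This condition is unchanged when the order is reversed. Unmatched elements are *critical*, and the *Morse polynomial* is the sum of $t^{\dim\sigma}$ over the critical $\sigma$. On the face poset of a regular CW complex, Morse matchings are the gradients of discrete Morse functions [F, C].

**Theorem 2.2** (Forman [F, §3]). *Let $K$ be a finite regular CW complex and $K'$ a possibly empty subcomplex. Given a Morse matching on the cells outside $K'$, the complex $K$ is homotopy equivalent to a CW complex built from $K'$ by attaching one $i$-cell for each critical $i$-cell outside $K'$.*

We assemble matchings with the usual patchwork lemma, cf. [K, Thm. 11.10].

**Lemma 2.3.** *If $f\colon Q\to\mathbb Z$ is weakly order-reversing, then a union of Morse matchings on the fibers of $f$ is a Morse matching on $Q$.*

*Proof.* Along a cycle, $f(\sigma_i)=f(\tau_i)\le f(\sigma_{i+1})$. So the cycle lies in one fiber. ∎

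### 2.2 2-arrangements and geometric lattices

**Definition 2.4.** An arrangement $\mathcal A$ is *locally geometric* if, for every flat $X$ and every $h\in\mathcal A$ meeting $X$, no flat lies strictly between $X\cap h$ and $X$.

In this case every interval $[E,X]$ of $L(\mathcal A)$ is an atomic lattice with the covering property, that is, a geometric lattice. Let $\operatorname{rk}X$ be its rank, and put $m(X)=(-1)^{\operatorname{rk}X}\mu(E,X)$, where $\mu$ is the Möbius function.

Let $Y$ be a flat contained in $h\in\mathcal A$. Weisner's theorem [S, Cor. 3.9.3, dualized] states that $\mu(E,X)$ sums to zero over the flats $X$ with $X\cap h=Y$. All such $X$ other than $Y$ have rank $\operatorname{rk}Y-1$. Hence
$$m(Y)\,t^{\operatorname{rk}Y}=\sum_{X\ne Y,\ X\cap h=Y}m(X)\,t^{\operatorname{rk}X+1}.\tag{W}$$

**Lemma 2.5.** *A $c$-arrangement in $\mathbb R^d$ is locally geometric. So is the arrangement in $\mathbb R^{d+1}$ formed by the linear spans of the members of a $c$-arrangement in $S^d$.*

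*Proof.* Suppose that $\emptyset\neq X\cap h\subsetneq Y\subsetneq X$ for flats $X,Y$. Then $0<\dim X-\dim Y<c$. But $X$ and $Y$ have positive dimension, so in either setting their codimensions are multiples of $c$. ∎

### 2.3 Stratifications, restriction and localization

We describe stratifications by signs, following [BZ]. A *string* is a finite sequence $(a_1,\dots,a_k)$ of affine functions on $E$; no independence is required. Its *sign* at $x$ is $0$ if all the $a_i$ vanish at $x$. Otherwise it is the pair $(j,\operatorname{sign}a_j(x))$, where $a_j$ is the first function that does not vanish at $x$.

A finite family of strings defines a *stratification* $\mathbf s$. Its *strata* are the nonempty sets obtained by prescribing the sign of every string. Each stratum is convex and relatively open. Its closure is the polyhedron obtained by weakening the strict inequalities, and is therefore a union of strata. We write $\sigma\le\tau$ if $\sigma\subseteq\overline\tau$. This relation can be read off from the signs. Zero-dimensional strata are called *vertices*.

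A *subspace of $\mathbf s$* is a nonempty common zero set of some of the functions in the strings. Examples are $E$ and the affine hulls of all faces of the polyhedra $\overline\sigma$. A function is *generic for $\mathbf s$* if it is generic for these finitely many subspaces.

We call $\mathbf s$ a stratification *for $\mathcal A$* if every member of $\mathcal A$ is the zero set of one of the strings. Every flat is then a subspace of $\mathbf s$ and a union of strata. The strata contained in $M(\mathcal A)$ are called *free*. They form a poset $P=P(\mathcal A,\mathbf s)$.

**Restriction.** Restricting all functions to an affine subspace $F$ stratifies $F$. The map $\sigma\mapsto\sigma\cap F$ is a poset isomorphism from the strata meeting $F$ to the strata of $F$. Call $F$ *faithful* if, for all flats $X$ and $Y$,
$$\emptyset\ne X\cap F\subseteq Y\quad\Longrightarrow\quad X\subseteq Y.$$
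Then the nonempty sets $h\cap F$, for $h\in\mathcal A$, form an arrangement $\mathcal A^F$. The map $X\mapsto X\cap F$ identifies the lower ideal of flats meeting $F$ with $L(\mathcal A^F)$. So if $\mathcal A$ is locally geometric, then so is $\mathcal A^F$, with the same values of $\operatorname{rk}$ and $m$.

**Localization.** Given a point $p$, discard the members of $\mathcal A$ that miss $p$, and cut off each string just before its first function that is nonzero at $p$, if there is one. Near $p$, this changes neither the arrangement nor the partition into strata. The new strata are cones with apex $p$. They correspond to the old strata whose closures contain $p$, and the correspondence preserves order, dimension and freeness. The new flats are the old flats through $p$, with the same $\operatorname{rk}$ and $m$.

**Lemma 2.6.** *Let $\dim E\ge1$, and let $H=\{\ell=0\}$ with $\ell$ generic for $\mathbf s$. Then $H$ is faithful and meets exactly the flats of positive dimension. The free strata meeting $H$ form an upper ideal $P_H$ of $P$. Intersection with $H$ identifies $P_H$ with the poset of free strata of $H$ and lowers dimensions by one.*

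*Proof.* By genericity, $H$ misses the zero-dimensional subspaces of $\mathbf s$ and cuts the others in codimension one. If $\emptyset\neq X\cap H\subseteq Y$, then the flats $X\cap Y$ and $X$ have the same section by $H$. They therefore have equal dimension, and $X\subseteq Y$. If a stratum $\sigma$ meets $H$, then $\ell$ takes both signs on $\sigma$, and hence on every $\tau\ge\sigma$. ∎

### 2.4 Complement complexes

A *dual complex* of $(\mathcal A,\mathbf s)$ is a regular CW complex whose face poset is opposite to $P$, the cell corresponding to $\sigma$ having dimension $\operatorname{codim}\sigma$. The following fact is standard, and we recall its proof in the appendix.

**Lemma 2.7.** *The order complex of $P$, and hence every dual complex, is homotopy equivalent to $M(\mathcal A)$.*

We now recall the complexes of Theorem 1 from [A, §2.2]. Let $h_1,\dots,h_n$ be great subspheres of codimension two in $S^d$. Choose hyperplanes $H_i\supset h_i$ of $S^d$, and finitely many further hyperplanes $G_k$. Classify the points of $S^d$ according to which of the $h_i,H_i,G_k$ contain them, and split each class into connected components. Assume that these components are the cells of a regular CW complex.

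- The *complement complex* of a spherical 2-arrangement $\{h_i\}$ is the subcomplex of the dual block complex formed by the duals of the cells outside $\bigcup h_i$.
- For an affine 2-arrangement, identify $\mathbb R^d$ with $\{x_0=1\}\subset\mathbb R^{d+1}$, and let the $h_i$ be the great subspheres spanned by the members. The *complement complex* consists of the duals of those cells outside $\bigcup h_i$ that meet the hemisphere $\{x_0>0\}$.

**Lemma 2.8.** *Every complement complex of a 2-arrangement $\mathcal A$ is a dual complex of a locally geometric arrangement whose complement is homotopy equivalent to $M(\mathcal A)$. In the affine case this arrangement is $\mathcal A$ itself.*

*Proof.* Write $H_i=\{a_i=0\}$, $h_i=\{a_i=b_i=0\}$ and $G_k=\{g_k=0\}$ with linear forms on $\mathbb R^{d+1}$. Consider the strings $(a_i,b_i)$ and $(g_k)$, and let $Z$ be the common zero set of all these forms. The strata other than $Z$ are exactly the open cones over the cells of $S^d\setminus Z$. The components of $Z\cap S^d$ are cells, so $\dim Z\le1$.

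In the affine case, restrict the strings to $\{x_0=1\}$. In the spherical case with $\mathcal A\ne\emptyset$, take the arrangement of linear spans in $\mathbb R^{d+1}$. Its complement is homeomorphic to $M(\mathcal A)\times\mathbb R$, and $Z$ is not free. In both cases the free strata correspond to the required cells, with the same order and codimension, and Lemma 2.5 applies.

For the empty spherical arrangement, take $\{0\}$ as the only member. As its string, take all the $g_k$, followed by a form nonzero on $Z$ if $Z\neq\{0\}$. The free strata are then the open cones over all cells of $S^d$. ∎

## 3 Matching the strata that miss a generic hyperplane

**Theorem 3.1.** *Let $\mathcal A$ be a locally geometric arrangement in $E$, let $\mathbf s$ be a stratification for it, and let $\ell$ be generic for $\mathbf s$. Let $N$ be the poset of free strata on which $\ell$ has no zero. Then $N$ has a Morse matching with Morse polynomial*
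$$\sum_{X\in L(\mathcal A),\ \dim X=0}m(X)\,t^{\operatorname{rk}X}.$$

*Proof.* We use induction on $d=\dim E$. If $d=0$, then $\mathcal A$ is empty, $N=\{E\}$, and the polynomial is $1$. Let $d\ge1$.

**Part I. Sorting by vertices.** For $\sigma\in N$, the function $|\ell|$ is affine and bounded below on the polyhedron $\overline\sigma$. It attains its minimum along a face. By genericity this face is a single point $p(\sigma)$, and $\ell(p(\sigma))\ne0$. The stratum containing $p(\sigma)$ is a relatively open convex subset of $\overline\sigma$ through an extreme point, so it is a vertex of $\mathbf s$.

If $\sigma\le\tau$ in $N$, then either $p(\sigma)=p(\tau)$ or $|\ell(p(\sigma))|>|\ell(p(\tau))|$. Number the vertices by increasing $|\ell|$, breaking ties arbitrarily. Lemma 2.3 then allows us to treat the sets $N_p=\{\sigma\in N:p(\sigma)=p\}$ separately. Every zero-dimensional flat is a vertex, so it suffices to prove the following for each vertex $p$.

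> $(\ast)$ The poset $N_p$ has a Morse matching whose polynomial is $m(p)\,t^{\operatorname{rk}p}$ if $p$ is a flat, and $0$ otherwise.

Take $p$ as the origin, assume without loss of generality that $\ell(p)>0$, and put $\lambda=\ell-\ell(p)$. A free stratum $\sigma$ lies in $N_p$ if and only if $0\in\overline\sigma$ and $\lambda>0$ on $\sigma\setminus\{0\}$. By convexity this can be tested near $0$, so we may pass to the localization at $p$.

Now all functions are linear, $\{0\}$ is a stratum, and $\sigma\mapsto-\sigma$ permutes the free strata. The form $\lambda$ does not vanish identically on any nonzero subspace of $\mathbf s$.

**Part II. Passing to affine charts.** If the localized arrangement is nonempty, choose a member $h$. Concatenate all strings, beginning with that of $h$ if it was chosen. The sign of the resulting string is constant on each stratum. Delete every function that is a linear combination of earlier ones; such a function is never the first to be nonzero. Since $\{0\}$ is a stratum, what remains is a coordinate system $x_1,\dots,x_d$. Put
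$$F_j=\{x_1=\dots=x_j=0\},\qquad E_j=F_{j-1}\cap\{x_j=1\},$$
where $F_0=E$. Each nonzero stratum lies in one of the sets $F_{j-1}\setminus F_j$, and $x_j$ has constant sign on it. The index $j$ is a weakly order-reversing function of the stratum. If $h$ was chosen, then $h=F_c$ with $c=\operatorname{codim}h$.

Let $Q_j$ be the set of strata in $N_p$ of index $j$. Send $\sigma\in Q_j$ to
$$\sigma\cap E_j\ \text{ if }x_j>0\text{ on }\sigma,\qquad(-\sigma)\cap E_j\ \text{ if }x_j<0\text{ on }\sigma.$$
Cones of the first kind give exactly the free strata of $E_j$ on which $\lambda>0$. Cones of the second kind give exactly those on which $\lambda<0$. There are no order relations between the two kinds, either in $Q_j$ or in $E_j$. Thus:

> $(\dagger)$ The poset $Q_j$ is isomorphic to the poset of free strata of $E_j$ on which $\lambda$ has no zero. The isomorphism lowers dimensions by one.

Moreover, $\lambda$ is generic for the stratification of $E_j$. To see this, let $W$ be a subspace of $\mathbf s$ that meets $E_j$. Then $W\cap E_j$ is a translate of $W\cap F_j$ and linearly spans $W\cap F_{j-1}$, and both of these are subspaces of $\mathbf s$. The first shows that $\lambda$ is nonconstant on $W\cap E_j$ if this set has positive dimension. The second shows that $\lambda$ is nonzero there if it is a point.

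**Part III. Counting.** Each $E_j$ has dimension $d-j<d$. There are two cases.

*No member passes through $p$.* Then $p$ is not a flat, and $N_p$ consists of the stratum $\{0\}$ together with $Q_1,\dots,Q_d$. For $j<d$, the empty arrangement in $E_j$ has no zero-dimensional flat. By $(\dagger)$ and induction, $Q_j$ has a Morse matching without critical elements. The set $Q_d$ consists of one ray. Give $\{0\}$ the index $d$ and match it with this ray. Lemma 2.3 now yields $(\ast)$.

*The member $h=F_c$ passes through $p$.* No stratum in $h$ is free, so $N_p$ is the disjoint union of $Q_1,\dots,Q_c$.

We check that $E_j$ is faithful for $j\le c$. Suppose that $\emptyset\ne X\cap E_j\subseteq Y$ for flats $X,Y$. Taking linear spans gives $X\cap F_{j-1}\subseteq Y$, and so
$$X\cap h\subseteq X\cap Y\subseteq X.$$
The first inclusion is strict because $E_j$ misses $h$. Definition 2.4 forces $X\cap Y=X$, as required.

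Hence $\mathcal A^{E_j}$ is locally geometric, and the induction hypothesis applies to it. A flat $X$ meets $E_j$ in a single point exactly when $X\cap F_{j-1}\ne\{0\}$ and $X\cap F_j=\{0\}$. This happens for exactly one $j\le c$ if $X\ne\{0\}$ and $X\cap h=\{0\}$, and for no $j\le c$ otherwise. By $(\dagger)$ and Lemma 2.3, the poset $N_p$ has a Morse matching with polynomial
$$\sum_{X\ne\{0\},\ X\cap h=\{0\}}m(X)\,t^{\operatorname{rk}X+1}.$$
If $p$ is not a flat, this sum is empty. If $p$ is a flat, it equals $m(p)\,t^{\operatorname{rk}p}$ by (W). This proves $(\ast)$. ∎

**Example 3.2.** Take $n\ge2$ pairwise transverse planes through a point $p$ of $\mathbb R^4$. The chart $E_1\cong\mathbb R^3$ contains $n-1$ disjoint lines and contributes nothing. The chart $E_2\cong\mathbb R^2$ contains $n-1$ points, each of which contributes one critical edge. So $N_p$ has $n-1$ critical strata, all of dimension two.

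## 4 Proof of Theorem 3

Choose a complement complex $K$ of $\mathcal A$. One exists: if the $G_k$ include the coordinate hyperplanes and a second hyperplane through each $h_i$, then the cells are those of an essential hyperplane arrangement. Let $\mathbf s$ be the stratification of $\mathbb R^d$ given by Lemma 2.8, and write $M=M(\mathcal A)$.

Suppose first that $H=\{\ell=0\}$ with $\ell$ generic for $\mathbf s$. By Lemmas 2.6 and 2.7, the cells dual to $P_H$ form a subcomplex homotopy equivalent to $M\cap H$. Theorem 3.1 gives a Morse matching on the other cells, with $m(p)$ critical cells of dimension $d-\operatorname{rk}p$ for each zero-dimensional flat $p$. Such flats exist only if $d$ is even, and then they have rank $d/2$. Theorem 2.2 gives the claim.

If $H$ is only in general position with respect to $\mathcal A$, replace it by a nearby hyperplane $H'$ that is generic for $\mathbf s$. This does not change the homotopy type of the section, by a standard use of Thom's first isotopy lemma [GM, Part I, §1.5]. That lemma says that a proper smooth map which is a submersion on each stratum of a Whitney stratification is locally trivial, compatibly with the strata.

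Take a closed ball $B$ whose interior meets every flat of $\mathcal A^H$. Every $H'$ near $H$ is in general position, and the interior of $B$ meets every flat of $\mathcal A^{H'}$. These flats are therefore transverse to $\partial B$ and to all larger concentric spheres. Stratify by the flats and $\partial B$. Apply the isotopy lemma to the radius function outside $B$, and to the projection of $\{(x,H'):x\in H'\cap B\}$ to the parameter $H'$. This gives
$$M\cap H'\ \simeq\ M\cap H'\cap B\ \cong\ M\cap H\cap B\ \simeq\ M\cap H.\qquad∎$$

## 5 Proof of Theorem 1

The Betti numbers that we have to reach are well known. The appendix recalls how they follow from the Goresky–MacPherson formula.

**Lemma 5.1.** *If $\mathcal A$ is locally geometric, then*
$$\sum_i\beta_i(M(\mathcal A))\,t^i=\sum_{X\in L(\mathcal A)}m(X)\,t^{\operatorname{codim}X-\operatorname{rk}X}.$$

**Theorem 5.2.** *Let $\mathbf s$ be a stratification for a locally geometric arrangement $\mathcal A$ in $E$. Then $P(\mathcal A,\mathbf s)$ has a Morse matching with polynomial*
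$$\sum_{X\in L(\mathcal A)}m(X)\,t^{\dim X+\operatorname{rk}X}.$$
*Consequently, every dual complex of $(\mathcal A,\mathbf s)$ has a perfect Morse matching.*

*Proof.* We use induction on $\dim E$, the case of a point being trivial. Choose $\ell$ generic for $\mathbf s$ and put $H=\{\ell=0\}$, so that $P=P_H\sqcup N$.

By Lemma 2.6 and the induction hypothesis for $\mathcal A^H$, the poset $P_H$ has a Morse matching that contributes the terms with $\dim X\ge1$. By Theorem 3.1, the poset $N$ has one that contributes the terms with $\dim X=0$. Since $P_H$ is an upper ideal, their union is a Morse matching by Lemma 2.3.

On a dual complex, the same pairs form a Morse matching, with dimensions replaced by codimensions. Its polynomial is the one in Lemma 5.1, so it is perfect by Lemma 2.7. ∎

Theorem 1 follows from Theorem 5.2 and Lemma 2.8. Corollary 2 then follows from Lemma 2.7 and Theorem 2.2. ∎

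## A Appendix

### A.1 Proofs of Lemmas 2.7 and 5.1

*Proof of Lemma 2.7.* We use McCord's theorem [M, Thms. 2 and 6]: if $\pi$ maps a space to a finite poset $P$, and every $\pi^{-1}(P_{\ge\sigma})$ is open and contractible, then the space is weakly homotopy equivalent to the order complex of $P$.

Let $\pi$ send each point of $M(\mathcal A)$ to its stratum. Then $\pi^{-1}(P_{\ge\sigma})=\bigcup_{\tau\ge\sigma}\tau$. This set is open, since its complement in $E$ is a union of closures of strata. It is star-shaped about any point of $\sigma$. So McCord's theorem applies. Both spaces have the homotopy type of CW complexes, and are therefore homotopy equivalent. The order complex of $P$ is the barycentric subdivision of any dual complex. ∎

*Proof of Lemma 5.1.* Let $\Delta(E,X)$ be the order complex of the open interval from $E$ to $X$ in $L(\mathcal A)$. For every affine subspace arrangement, [GM, Part III, Thm. A] gives
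$$\widetilde H^i(M(\mathcal A))\cong\bigoplus_{X\ne E}\widetilde H_{\operatorname{codim}X-i-2}\big(\Delta(E,X)\big).$$
When $[E,X]$ is a geometric lattice, Folkman's theorem [Fo] says that the reduced homology of $\Delta(E,X)$ is free of rank $m(X)$ and concentrated in degree $\operatorname{rk}X-2$. So $X$ contributes $m(X)$ in degree $i=\operatorname{codim}X-\operatorname{rk}X$. The term $X=E$ accounts for the passage to unreduced cohomology. ∎

### A.2 Minimality of locally geometric arrangements

Theorem 5.2 places no condition on the codimensions of the members. It therefore covers the $c$-arrangements treated in [A, §A.2], using strings of length $c$, and also arrangements of mixed codimension.

**Corollary A.1.** *The complement of every locally geometric arrangement in $\mathbb R^d$ is minimal.*

*Proof.* By Theorems 5.2 and 2.2 and Lemma 2.7, it suffices to exhibit one dual complex. Choose a string for each member, and homogenize its functions to linear forms on $\mathbb R^{d+1}$. Add each of these forms, and each coordinate, as a string of length one. The resulting decomposition of $S^d$ is that of an essential hyperplane arrangement. The duals of the cells meeting the radial image of the complement form a dual complex for the restriction of these strings to $\{x_0=1\}$. ∎

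## References

[A] K. A. Adiprasito, *Combinatorial stratifications and minimality of 2-arrangements*, J. Topol. 7 (2014), 1200–1220; arXiv:1211.1224.

[BZ] A. Björner and G. M. Ziegler, *Combinatorial stratification of complex arrangements*, J. Amer. Math. Soc. 5 (1992), 105–149.

[C] M. K. Chari, *On discrete Morse functions and combinatorial decompositions*, Discrete Math. 217 (2000), 101–113.

[D] E. Delucchi, *Shelling-type orderings of regular CW-complexes and acyclic matchings of the Salvetti complex*, Int. Math. Res. Not. (2008); arXiv:0705.3107.

[DP] A. Dimca and S. Papadima, *Hypersurface complements, Milnor fibers and higher homotopy groups of arrangements*, Ann. of Math. 158 (2003), 473–507.

[FY] E. M. Feichtner and S. Yuzvinsky, *Formality of the complements of subspace arrangements with geometric lattices*, arXiv:math/0504321.

[Fo] J. Folkman, *The homology groups of a lattice*, J. Math. Mech. 15 (1966), 631–636.

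[F] R. Forman, *Morse theory for cell complexes*, Adv. Math. 134 (1998), 90–145.

[GM] M. Goresky and R. MacPherson, *Stratified Morse Theory*, Springer, 1988.

[GZ] C. Greene and T. Zaslavsky, *On the interpretation of Whitney numbers through arrangements of hyperplanes, zonotopes, non-Radon partitions, and orientations of graphs*, Trans. Amer. Math. Soc. 280 (1983), 97–126.

[K] D. Kozlov, *Combinatorial Algebraic Topology*, Springer, 2008.

[LP] D. Lofano and G. Paolini, *Euclidean matchings and minimality of hyperplane arrangements*, Discrete Math. 344 (2021), 112232.

[M] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. 33 (1966), 465–474.

[R] R. Randell, *Morse theory, Milnor fibers and minimality of hyperplane arrangements*, Proc. Amer. Math. Soc. 130 (2002), 2737–2743.

[SS] M. Salvetti and S. Settepanella, *Combinatorial Morse theory and minimality of hyperplane arrangements*, Geom. Topol. 11 (2007), 1733–1766.

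[S] R. P. Stanley, *Enumerative Combinatorics*, Vol. 1, 2nd ed., Cambridge University Press, 2012.

[Y] M. Yoshinaga, *Hyperplane arrangements and Lefschetz's hyperplane section theorem*, Kodai Math. J. 30 (2007), 157–194.
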